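# Cascades, Lower Bounds and Near-Optimal Nonlinear Model Reduction for Linear Dynamical Systems with Quadratic Outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear dynamical systems with quadratic outputs are usually reduced to smaller systems of the same form. We ask how much can be gained by allowing arbitrary nonlinear reduced models, and answer this question up to absolute constants. The error of a nonlinear model is measured by the $\mathcal H_2$ error of its linearization along trajectories driven by white noise. We show that any smooth model of order $r$, even a time-varying or unstable one, is matched within a constant factor by a stable quadratic cascade of order $O(r)$. The constants do not depend on the system, its order, or the numbers of inputs and outputs. The cascade is constructed by a finite search, which also certifies a lower bound for all nonlinear models. Finally, we show that preserving the original structure can be arbitrarily wasteful: two cascade states can be almost exact while every structure-preserving model of a prescribed order has relative error close to one.

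**Key words.** model order reduction, quadratic outputs, nonlinear reduced models, $\mathcal H_2$ norm, lower bounds, Hankel operators

**AMS subject classifications.** 93B11, 93C10, 41A46, 47B35

## 1. Introduction

Simulation, optimization and control of discretized partial differential equations call for surrogate models with few states. For linear systems, it is well understood how small such a surrogate can be. For nonlinear input-output maps, there is a growing choice of reduced models, from projected polynomial systems to models on manifolds and learned state equations. Little is known about how far any of them is from the best possible one.

We study this question for linear systems with quadratic outputs (LQO systems),

$$
H:\qquad \dot x=Ax+Bu,\quad x(0)=0,\qquad y=Cx+M(x\otimes x), \tag{1.1}
$$

where $A\in\mathbb R^{n\times n}$ is Hurwitz, $u(t)\in\mathbb R^m$ and $y(t)\in\mathbb R^p$. Such outputs describe energies, powers and variances.

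Benner, Goyal and Pontes Duff [4] introduced Gramians, an $\mathcal H_2$ norm and a balanced truncation method for these systems. Their method returns an LQO system, as do the later $\mathcal H_2$-optimal methods [20, 21]. Pulch and Narayan [17] instead reduce a quadratic-bilinear reformulation. These works leave open which form the reduced model should have, and whether a more general nonlinear model could be much smaller.

In this paper, we identify a class of reduced models that cannot be improved by more than constant factors. It consists of *cascades*, in which one linear system drives a second one through quadratic and bilinear terms. Let $e_r^{\rm cas}(H)$ be the best $\mathcal H_2$ error of a cascade of order $r$. Let $e_r^{\rm nl}(H)$ be the best error of any smooth nonlinear state-space model of order $r$, in the sense of Definition 2.2. Our main result is that there is an absolute constant $c$ with

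$$
\tfrac12\,e^{\rm nl}_{cr}(H)\le e^{\rm cas}_{cr}(H)\le c\,e^{\rm nl}_r(H)\qquad\text{for all }H\text{ and all }r\ge1. \tag{1.2}
$$

The proof is constructive and yields computable lower bounds for $e_r^{\rm nl}(H)$. No inequality of the form (1.2) holds if the cascades are replaced by LQO systems.

Section 2 formulates the problem and reviews earlier work. Section 3 presents the reduction method. In Section 4, we prove an a posteriori error bound, the lower bound for nonlinear models, and (1.2). Section 5 contains the example that separates cascades from LQO systems, and Section 6 concludes. Two longer proofs are given in the appendices.

## 2. Problem Formulation and Background Work

Throughout, $|\cdot|$ is the Euclidean norm of a vector or tensor, and $\|\cdot\|$ is the $L_2$ norm of a function or the Hilbert–Schmidt norm of an operator. Operator norms are written $\|\cdot\|_{\rm op}$.

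### 2.1. LQO systems, cascades and the $\mathcal H_2$ norm

The output of (1.1) is

$$
y(t)=\int_0^t h(\alpha)u(t-\alpha)\,d\alpha+\int_0^t\!\!\int_0^t K(\alpha,\beta)\big(u(t-\alpha)\otimes u(t-\beta)\big)\,d\alpha\,d\beta, \tag{2.1}
$$

with $h(\alpha)=Ce^{A\alpha}B$ and $K(\alpha,\beta)=M(e^{A\alpha}B\otimes e^{A\beta}B)$. We regard $K(\alpha,\beta)$ as an element of $\mathbb R^p\otimes\mathbb R^m\otimes\mathbb R^m$, where the first factor $\mathbb R^m$ belongs to $\alpha$ and the second to $\beta$. Without loss of generality, $K$ is *symmetric*, that is, invariant under exchanging $\alpha$ and $\beta$ together with their factors.

Following [4, 20], we set $\|H\|_{\mathcal H_2}^2=\|h\|^2+\|K\|^2$. By the Cauchy–Schwarz inequality, any two systems of the form (2.1) satisfy

$$
\sup_{t\ge0}|y(t)-\hat y(t)|\le\|H-\hat H\|_{\mathcal H_2}\big(\|u\|^2+\|u\|^4\big)^{1/2}. \tag{2.2}
$$

**Definition 2.1 (Cascade).** A cascade is a real system

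$$
\begin{aligned}
\dot z&=A_1z+B_1u,\\
\dot w&=A_2w+B_2u+Ez+F(z\otimes z)+N(z\otimes u),\\
\hat y&=C_1z+M_1(z\otimes z)+C_2w,
\end{aligned} \tag{2.3}
$$

with zero initial state and Hurwitz matrices $A_1,A_2$. Its order is $\dim z+\dim w$. We write $e_r^{\rm cas}(H)$ for the infimum of $\|H-\hat H\|_{\mathcal H_2}$ over all cascades $\hat H$ of order at most $r$.

A cascade is globally asymptotically stable, and its output has the form (2.1) with exponentially decaying kernels. LQO systems are the cascades without the state $w$.

### 2.2. Problem formulation for nonlinear reduced models

The $\mathcal H_2$ norm measures the response to white noise. Let $W$ be a two-sided $m$-dimensional Brownian motion, let $\mathcal F_t$ be generated by its increments before time $t$, and put $u\,dt=dW$. A *nonlinear model of order $r$* is a system

$$
d\xi=f_0(t,\xi)\,dt+\sum_{i=1}^m f_i(t,\xi)\,dW_i,\qquad \hat y=\eta(t,\xi),\qquad \xi(0)=\xi_0\in\mathbb R^r, \tag{2.4}
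$$

with smooth $f_0,\dots,f_m,\eta$, whose solution exists for all $t\geq0$. No stability or growth condition is imposed. We use Itô integrals; a Stratonovich model has the same form with a different $f_0$.

Let $X(t)$ be the invertible fundamental matrix of the variational equation of (2.4). The linearization of (2.4) along its trajectory has the impulse response

$$
\hat G(t,s)=\partial_\xi\eta(t,\xi(t))\,X(t)X(s)^{-1}\,[f_1,\dots,f_m](s,\xi(s)),\qquad 0<s<t. \tag{2.5}
$$

This is the sensitivity of $\hat y(t)$ to the input at time $s$. For the system (2.1), the same quantity is

$$
G^0(t,s)=h(t-s)+2\int_0^tK(t-s,t-s')\,dW(s'),
$$

where $dW$ is contracted with the last tensor factor.

**Definition 2.2 (Differential $\mathcal H_2$ error).** Let $\Delta_T=\{(t,s):0<s<t<T\}$. The differential $\mathcal H_2$ error $\delta\in[0,\infty]$ of the model (2.4) is given by

$$
\delta^2=\liminf_{T\to\infty}\frac1T\,\mathbb E\iint_{\Delta_T}|G^0(t,s)-\hat G(t,s)|^2\,ds\,dt .
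$$

We write $e_r^{\rm nl}(H)$ for the infimum of $\delta$ over all nonlinear models of order at most $r$.

If the model is a cascade with kernels $\hat h,\hat K$, the Itô isometry gives $\delta^2=\|h-\hat h\|^2+4\|K-\hat K\|^2$. Thus $\delta$ is exactly the $\mathcal H_2$ error for linear systems, and it lies between one and two times the $\mathcal H_2$ error for cascades. In particular,

$$
e_r^{\rm nl}(H)\le2e_r^{\rm cas}(H). \tag{2.6}
$$

*Remark 2.3.* One real state can store the digits of many, so a comparison by dimension needs some regularity; compare [8]. Definition 2.2 supplies it by asking the model to reproduce first-order sensitivities.

The other common extension of the $\mathcal H_2$ norm sums the squared $L_2$ norms of the Volterra kernels, see, e.g., [10]. It is covered as well. Consider a smooth time-invariant model of order $r$, started at an equilibrium with Hurwitz linearization. Its first two variational equations [22] form a cascade of order $2r$ with the same first two kernels. Its error in these two kernels is therefore at least $e^{\rm cas}_{2r}\ge e^{\rm nl}_{2r}/2$.

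Our aim is to construct a reduced model whose order is $O(r)$ and whose $\mathcal H_2$ error is $O(e_r^{\rm nl}(H))$.

### 2.3. State of the art

#### 2.3.1. Reduction within a prescribed class

Early methods replace the quadratic output by several linear ones [24] or append it to the state [17]. The balancing method of [4] works directly with (1.1) and has an a posteriori $\mathcal H_2$ bound. First-order conditions for $\mathcal H_2$-optimal LQO models are derived in [20, 21], and they are extended to bilinear systems with quadratic outputs in [10]. For quadratic-bilinear systems, see the Gramians in [3] and the recent output bounds in [19]. These results give error estimates or stationarity conditions within a fixed class of models.

#### 2.3.2. General nonlinear reduced models

Nonlinear balancing goes back to [23]; see [6] for a recent algorithm and [14] for balancing of the variational system. Error bounds are available under symmetry and incremental stability assumptions [5]. We are not aware of an earlier method for a class of nonlinear systems that is proved to be near-optimal among all nonlinear models. The closest result concerns exact realizations: Crouch [7] showed that minimal realizations of finite Volterra series have a polynomial cascade form. Inequality (1.2) is an approximate and dimension-free counterpart in degree two.

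#### 2.3.3. Origin of the tools

We use Hankel-norm approximation [1, 13], greedy selection of poles as in [18], and a log-determinant surrogate for the rank as in [11]. The rank of the past-to-future blocks of a time-varying system is a classical measure of its order [9]. Weighted Hankel operators are treated in [16] and are used for lower bounds in $\mathcal H_2$ approximation in [2].

The use of two weights is motivated by the fact that a linear space of low-rank matrices is annihilated by removing a few input directions and a few output directions [12]. The moment estimate in Appendix B is the fourth-order case of the noncommutative Khintchine inequality [15].

## 3. A Cascade Reduction Method for LQO Systems

The method selects poles on the input side and on the output side. A pole is first included with a finite weight, which may later be decreased. At the end, the weights are rounded to a state-space model. All function spaces in this section are complex.

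### 3.1. Weights and filters

Let $S_\nu$, $\nu\geq0$, be the right shift on $L_2(\mathbb R_+;\mathbb C^q)$. A finite-dimensional subspace is *backward invariant* if it is invariant under every $S_\nu^*$. By standard realization theory, these subspaces are exactly the ranges of the operators $\mathcal C^*$, where

$$
\mathcal Cf=\int_0^\infty e^{\mathsf A\nu}\mathsf Bf(\nu)\,d\nu, \tag{3.1}
$$

$\mathsf A$ is Hurwitz and $(\mathsf A,\mathsf B)$ is controllable. Their elements are the functions $\mathsf B^*e^{\mathsf A^*\nu}x$. We write $\mathsf P=\mathcal C\mathcal C^*$ for the controllability Gramian.

**Definition 3.1 (Weight).** A weight is a finite-rank operator $Z\succeq0$ on $L_2(\mathbb R_+;\mathbb C^q)$ such that $S_\nu^*ZS_\nu\preceq Z$ for all $\nu\geq0$. We set

$$
R=(I+Z)^{-1},\qquad \psi(Z)=\log\det(I+Z),\qquad d(Z)=\operatorname{tr}(I-R).
$$

The shift condition is equivalent to $S_\nu RS_\nu^*\preceq R$, because both say that $\|R^{-1/2}S_\nu R^{1/2}\|_{\rm op}\le1$.

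The kernel of a weight is shift invariant, so its range is backward invariant. Hence $Z=\mathcal C^*\mathsf Q\mathcal C$ with $\mathsf Q\succ0$. Since $\mathcal CS_\nu=e^{\mathsf A\nu}\mathcal C$, the shift condition becomes

$$
\mathsf A^*\mathsf Q+\mathsf Q\mathsf A\preceq0. \tag{3.2}
$$

**Lemma 3.2 (Filter).** *Let $R=(I+Z)^{-1}$ for a weight $Z$, or let $R$ be the orthogonal projection onto the complement of a backward invariant subspace. Then there is an isometry $\mathcal L:L_2(\mathbb R;\mathbb C^q)\to L_2(\mathbb R;\mathbb C^{q'})$ of the form*

$$
(\mathcal Lf)(\alpha)=Df(\alpha)+\int_0^\infty\theta(\nu)f(\alpha+\nu)\,d\nu,
$$

*with exponentially decaying $\theta$, whose restriction $L$ to the half-line $\alpha>0$ satisfies $L^*L=R$. In the second case, $q'=q$ and $L^*$ is the input-output map of the linear system $(\mathsf A^*,-\mathsf P^{-1}\mathsf B,\mathsf B^*,I)$.*

*Proof.* We have $R=I-\mathcal C^*\mathsf Y\mathcal C$, where $\mathsf Y^{-1}=\mathsf P+\mathsf Q^{-1}$ in the first case and $\mathsf Y^{-1}=\mathsf P$ in the second. The Lyapunov equation for $\mathsf P$ and (3.2) give $\mathsf A\mathsf Y^{-1}+\mathsf Y^{-1}\mathsf A^*+\mathsf B\mathsf B^*\preceq0$, with equality in the second case. Therefore

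$$
\mathsf Y\mathsf A+\mathsf A^*\mathsf Y+\mathsf Y\mathsf B\mathsf B^*\mathsf Y=-\mathsf F^*\mathsf F
$$

for some matrix $\mathsf F$, which is absent in the second case.

Put $x(\alpha)=\int_0^\infty e^{\mathsf A\nu}\mathsf Bf(\alpha+\nu)\,d\nu$ and $\mathcal Lf=(f-\mathsf B^*\mathsf Yx,\ \mathsf Fx)$. From $x'=-\mathsf Ax-\mathsf Bf$, we obtain

$$
(x^*\mathsf Yx)'=|\mathcal Lf|^2-|f|^2 .
$$

Integration over $\mathbb R$ shows that $\mathcal L$ is an isometry. Integration over $\mathbb R_+$, with $x(0)=\mathcal Cf$, gives $L^*L=R$. The formula for $L^*$ follows by taking adjoints. ∎

We call $L$ the *filter* of $R$. It satisfies $L^*S_\nu=S_\nu L^*$. The next lemma shows that $d(Z)$ measures the number of states that a weight requires.

**Lemma 3.3 (Rounding).** *For every weight $Z$, there is a backward invariant subspace $\mathcal V$ whose orthogonal projection $P_{\mathcal V}$ satisfies*

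$$
\dim\mathcal V\le2d(Z),\qquad I-P_{\mathcal V}\preceq2R .
$$

*Proof.* By (3.2), $\mathsf Q$ is the observability Gramian of some pair $(\mathsf A,\mathsf C)$. Hence $Z=\mathcal H^*\mathcal H$, where $\mathcal H$ is the Hankel operator of $(\mathsf A,\mathsf B,\mathsf C)$. Let $j$ be the number of eigenvalues of $Z$ larger than one. Then $j\le2d(Z)$.

By the Adamjan–Arov–Krein theorem [1, 13], there is a stable system of order at most $j$ whose Hankel operator $\hat{\mathcal H}$ satisfies $\|\mathcal H-\hat{\mathcal H}\|_{\rm op}=\sigma_{j+1}(\mathcal H)\le1$. Let $\mathcal V$ be the range of $\hat{\mathcal H}^*$. For $f\perp\mathcal V$, we have $\langle f,R^{-1}f\rangle=\|f\|^2+\|\mathcal Hf\|^2\le2\|f\|^2$. Thus $\|R^{-1/2}(I-P_{\mathcal V})\|_{\rm op}^2\le2$, which is the claimed inequality. ∎

### 3.2. Residual, gains and the search for weights

A *kernel pair* $k=(k_0,k_1)$ consists of exponentially decaying functions

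$$
k_0:\mathbb R_+\to\mathcal Y\otimes\mathbb C^m,\qquad k_1:\mathbb R_+^2\to\mathcal Y\otimes\mathbb C^m\otimes\mathbb C^m,
$$

where $\mathcal Y$ is a Hilbert space. We put $\|k\|^2=\|k_0\|^2+\|k_1\|^2$. With $g(a,b)=K(a+b,a)$ for $a,b>0$, we need two such pairs:

$$
k^{(1)}=(h,2K)\ \text{ with }\mathcal Y=\mathbb C^p,\qquad
k^{(2)}=\big(b\mapsto2g(\cdot,b),\,0\big)\ \text{ with }\mathcal Y=L_2(\mathbb R_+;\mathbb C^p\otimes\mathbb C^m).
$$

In $k^{(2)}$, the variable $b$ carries the first factor $\mathbb C^m$ of $K$. The other factors are absorbed in $\mathcal Y$.

An operator on a space $L_2(\mathbb R_+;\mathbb C^q)$ can act on a kernel pair in two ways.

- On the *input side*, it acts on the variable $\alpha$ of $k_0(\alpha)$ and $k_1(\alpha,\beta)$, and on the first factor $\mathbb C^m$.
- On the *output side*, it acts on the factor $\mathcal Y=\mathbb C^p$, on the variable $\alpha$ of $k_0$, and on the variable $a=\min(\alpha,\beta)$ of $k_1$, with $b=\alpha-\beta$ held fixed.

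Thus, backward shifts send $k_1$ to $k_1(\alpha+\nu,\beta)$ on the input side and to $k_1(\alpha+\nu,\beta+\nu)$ on the output side. These shifts commute, and so input filters commute with output filters. For $k^{(2)}$, the output weight will always be zero and the output filter will be the identity.

Given weights $Z_{\rm in}$ and $Z_{\rm out}$, let $\tilde k=L_{\rm in}L_{\rm out}k$. The *residual* $\rho$ is defined by

$$
\rho^2=\|\tilde k\|^2=\langle L_{\rm out}k,R_{\rm in}L_{\rm out}k\rangle=\langle L_{\rm in}k,R_{\rm out}L_{\rm in}k\rangle. \tag{3.3}
$$

An *atom* is a unit-norm function $\phi(\alpha)=\sqrt{2\operatorname{Re}\zeta}\,e^{-\zeta\alpha}v$, where $\operatorname{Re}\zeta>0$ and $|v|=1$. The *gains* are

$$
\gamma_{\rm in}=\sup_\phi\|\phi^*\tilde k\|^2,\qquad \gamma_{\rm out}=\sup_\phi\|\phi^*\tilde k_1\|^2, \tag{3.4}
$$

where the functional $\phi^*$ acts on the input side and on the output side, respectively. For $k^{(2)}$, we have $\gamma_{\rm out}=0$.

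---

**Algorithm 1.** Search for weights.

*Input:* a kernel pair $k$ and a threshold $\lambda>0$.

1. Set $Z_{\rm in}=Z_{\rm out}=0$.
2. As long as one of the following moves is possible for a side $\bullet\in\{{\rm in},{\rm out}\}$, perform it.
   - (a) If $\gamma_\bullet>4\lambda$, choose an atom $\phi$ whose value in (3.4) exceeds $4\lambda$. Replace $R_\bullet$ by $L_\bullet^*(I-\frac12\phi\phi^*)L_\bullet$.
   - (b) If $d(Z_\bullet)>2\rho^2/\lambda+2$, replace $Z_\bullet$ by $Z_\bullet/2$.
3. Return $Z_{\rm in}$, $Z_{\rm out}$ and $\rho$.

---

**Lemma 3.4 (Termination).** *Both moves produce weights. Algorithm 1 stops after at most $\|k\|^2/\lambda$ moves, and then*

$$
\gamma_{\rm in},\gamma_{\rm out}\le4\lambda,\qquad d(Z_{\rm in}),d(Z_{\rm out})\le2\rho^2/\lambda+2. \tag{3.5}
$$

*Proof.* The potential $\rho^2+\lambda\psi(Z_{\rm in})+\lambda\psi(Z_{\rm out})$ is nonnegative and initially equals $\|k\|^2$. We show that each move decreases it by at least $\lambda$.

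Consider move (a), and call the new operator $R'$. The subspace $\phi^\perp$ is shift invariant. Hence $J=I-\frac12\phi\phi^*=\frac12(I+P_{\phi^\perp})$ satisfies $S_\nu JS_\nu^*\preceq J$. Since $L^*$ commutes with the shifts, $R'=L^*JL$ satisfies the same inequality. Moreover, $R/2\preceq R'\preceq R$, and $R-R'$ has rank at most one. So $R'$ comes from a weight, and $\psi$ increases by at most $\log2$. By (3.3), $\rho^2$ decreases by more than $2\lambda$.

Consider move (b). Since $(I+Z/2)^{-1}\preceq2R$, the value $\rho^2$ increases by at most $\rho^2$. If $z_i$ are the eigenvalues of $Z$, then

$$
\psi(Z)-\psi(Z/2)=-\sum_i\log\Big(1-\frac{z_i}{2(1+z_i)}\Big)\ge\frac{d(Z)}2>\frac{\rho^2}{\lambda}+1 .
$$

Finally, (3.5) states that no move is possible. ∎

### 3.3. Construction of the reduced model

---

**Algorithm 2.** Cascade reduction for LQO systems.

*Input:* the system $H$ and a threshold $\lambda>0$.

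1. Apply Algorithm 1 to $k^{(1)}$, and call the residual $\rho_1$. Round $Z_{\rm in}$ to $\mathcal V_1$ and $Z_{\rm out}$ to $\mathcal V_2$ by Lemma 3.3.
2. Apply Algorithm 1 to $k^{(2)}$, and call the residual $\rho_2$. Round $Z_{\rm in}$ to $\mathcal V_3$.
3. Let $P_j$ be the projection onto $\mathcal V_j$, and let $L_2$ be the filter of $I-P_2$. Put $(h',K')=L_2(h,K)$.
4. Let $K^\sharp$ be the symmetric kernel with $K^\sharp(a+b,a)=(P_2P_3g)(a,b)$, where $P_2$ acts on $a$ and $P_3$ on $b$. Set
$$
\hat h=P_2h+L_2^*P_1h',\qquad \hat K=K^\sharp+L_2^*(P_1\otimes P_1)K'. \tag{3.6}
$$
5. Return a cascade $\hat H$ with kernels $\operatorname{Re}\hat h$ and $\operatorname{Re}\hat K$.

---

Here $P_2$ and $L_2$ act on the output side, $P_1$ acts on the input side, and $P_1\otimes P_1$ acts on both $\alpha$ and $\beta$.

**Lemma 3.5 (Realization).** *The cascade in step 5 exists and can be chosen of order at most $2\sum_{j=1}^3\dim\mathcal V_j$.*

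*Proof.* For $j=1,3$, the transposed elements of $\mathcal V_j$ are the functions $x^Te^{\mathsf A_j\alpha}\mathsf B_j$, where $\mathsf A_j$ is a Hurwitz matrix of size $\dim\mathcal V_j$. Let $\dot z_j=\mathsf A_jz_j+\mathsf B_ju$. Then $P_1h'$ and $(P_1\otimes P_1)K'$ are the kernels of an output

$$
v=\mathsf C_1z_1+\mathsf M_1(z_1\otimes z_1).
$$

Write $\mathcal V_2=\{C_2e^{A_2a}x\}$. There are matrices $B_2$ and $N$ such that

$$
(P_2h)(\alpha)=C_2e^{A_2\alpha}B_2,\qquad 2(P_2P_3g)(a,b)=C_2e^{A_2a}N(e^{\mathsf A_3b}\mathsf B_3\otimes I_m).
$$

By Lemma 3.2, $L_2^*$ is realized by $(A_2,E_2,C_2,I)$ for some $E_2$. Passing an output through this system applies $L_2^*$ to its kernels on the output side. Therefore

$$
\dot w=A_2w+B_2u+E_2v+N(z_3\otimes u),\qquad \hat y=v+C_2w
$$

has the kernels (3.6). Splitting the states into real and imaginary parts and taking $\operatorname{Re}\hat y$ gives the real cascade. ∎

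The algorithm works with rational functions only. The essential operation in move (a) is to maximize a largest singular value over one complex parameter $\zeta$. By Lemma 3.4, the two searches together make at most $(\|h\|^2+6\|K\|^2)/\lambda$ moves.

## 4. Guaranteed Error Bounds and Near-Optimality

The reduced model is stable by construction. We first bound its error and order in terms of the computed residuals. We then show that the same residuals bound the error of every nonlinear model from below.

### 4.1. An a posteriori bound

**Theorem 4.1 (A posteriori bound).** *The cascade returned by Algorithm 2 satisfies*

$$
\|H-\hat H\|_{\mathcal H_2}^2\le4\rho_1^2+\rho_2^2,\qquad \operatorname{order}(\hat H)\le\frac{16\rho_1^2+8\rho_2^2}{\lambda}+24 .
$$

*Proof.* The order bound follows from (3.5) and Lemmas 3.3 and 3.5. Taking real parts does not increase the error, so it suffices to consider (3.6). Since $I=P_2+L_2^*L_2$,

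$$
h-\hat h=L_2^*(I-P_1)h',\qquad K-\hat K=(P_2K-K^\sharp)+L_2^*\big(K'-(P_1\otimes P_1)K'\big).
$$

The last two terms lie in the range of $P_2$ and in its orthogonal complement, respectively. By symmetry and Lemma 3.3,

$$
\|P_2K-K^\sharp\|^2=2\|P_2(I-P_3)g\|^2\le2\|(I-P_3)g\|^2\le\rho_2^2 .
$$

The kernel $K'$ is also symmetric, and hence

$$
\|K'-(P_1\otimes P_1)K'\|^2=\|((I-P_1)\otimes I)K'\|^2+\|(P_1\otimes(I-P_1))K'\|^2\le2\|((I-P_1)\otimes I)K'\|^2 .
$$

As $L_2^*$ is a contraction, we conclude that

$$
\|H-\hat H\|_{\mathcal H_2}^2\le\rho_2^2+\|(I-P_1)L_2k^{(1)}\|^2 .
$$

We now apply Lemma 3.3 once on each side, using that the filters commute:

$$
\|(I-P_1)L_2k^{(1)}\|^2\le2\|L_{\rm in}L_2k^{(1)}\|^2=2\big\langle L_{\rm in}k^{(1)},(I-P_2)L_{\rm in}k^{(1)}\big\rangle\le4\rho_1^2 .\qquad∎
$$

### 4.2. A lower bound for all nonlinear models

With a kernel pair $k$, we associate the stationary random kernel

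$$
G(t,s)=k_0(t-s)+\int_{-\infty}^tk_1(t-s,t-s')\,dW(s')\quad\text{for }s<t,\qquad G(t,s)=0\quad\text{otherwise}. \tag{4.1}
$$

We use only one property of a nonlinear model. At each time, its sensitivities to the past span at most $r$ directions, and these directions are known at that time.

**Definition 4.2.** A kernel pair $k$ *admits order $r$ with error $\delta$* if, along some sequence $T\to\infty$, there are random kernels $\hat G_T$ on $\Delta_T$ with the following properties.

1. For every $\tau\in(0,T)$, there is an $\mathcal F_\tau$-measurable subspace $V_\tau\subset L_2(0,\tau;\mathbb C^m)$ of dimension at most $r$ such that, almost surely, $\hat G_T(t,\cdot)|_{(0,\tau)}\in\mathcal Y\otimes V_\tau$ for almost all $t>\tau$.
2. $\limsup_T\,T^{-1}\,\mathbb E\|G-\hat G_T\|^2_{L_2(\Delta_T)}\le\delta^2$.

**Lemma 4.3.** *If a nonlinear model of order $r$ has differential $\mathcal H_2$ error $\delta<\infty$, then both $k^{(1)}$ and $k^{(2)}$ admit order $r$ with error $\delta$.*

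*Proof.* See Appendix A. ∎

**Theorem 4.4 (Lower bound).** *Let $k\in\{k^{(1)},k^{(2)}\}$ admit order $r$ with error $\delta$. For any weights with $\gamma_{\rm in},\gamma_{\rm out}\le4\lambda$, the residual satisfies*

$$
\rho\le7\delta+260\sqrt{r\lambda}.
$$

*Proof.* See Appendix B. ∎

The difficulty is that $V_\tau$ may depend on the input in an arbitrary way. Small gains on the input side exclude good fixed subspaces only. The proof shows that small gains on both sides exclude good input-dependent subspaces as well.

Combining Lemma 4.3 and Theorem 4.4 with (3.5), one run of Algorithm 2 certifies that

$$
e_r^{\rm nl}(H)\ge\tfrac17\big(\max(\rho_1,\rho_2)-260\sqrt{r\lambda}\big)\qquad\text{for all }r\geq1. \tag{4.2}
$$

### 4.3. Near-optimality among nonlinear models

**Theorem 4.5 (Main result).** *Let $H$ be an LQO system and let $\lambda>0$. Simultaneously for all $r\ge1$, the cascade returned by Algorithm 2 satisfies*

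$$
\|H-\hat H\|_{\mathcal H_2}\le\sqrt5\,\big(7e_r^{\rm nl}(H)+260\sqrt{r\lambda}\big),\qquad
\operatorname{order}(\hat H)\le\frac{24}{\lambda}\big(7e_r^{\rm nl}(H)+260\sqrt{r\lambda}\big)^2+24 .
$$

*Consequently, there is an absolute integer $c$ such that*

$$
\tfrac12\,e^{\rm nl}_{cr}(H)\le e^{\rm cas}_{cr}(H)\le c\,e^{\rm nl}_r(H)\qquad\text{for all }r\geq1 .
$$

*Proof.* Insert (4.2) into Theorem 4.1 to obtain the first two bounds. If $e_r^{\rm nl}>0$, choose $\lambda=(e_r^{\rm nl})^2/r$. The error is then at most $600\,e_r^{\rm nl}$, and the order is at most $24\cdot267^2r+24$. If $e_r^{\rm nl}=0$, the same order bound holds for every $\lambda$, and we let $\lambda\to0$. The left inequality is (2.6). ∎

By (2.2), the theorem also bounds the output error for every deterministic input $u\in L_2$.

*Remark 4.6.* The proofs use only the symmetry and exponential decay of the kernels. Hence $H$ may itself be a cascade, such as the second-order Volterra approximation of a quadratic-bilinear system.

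Moreover, $e_r^{\rm cas}$ and $e_r^{\rm nl}$ are Lipschitz continuous with respect to $\|\cdot\|_{\mathcal H_2}$, and LQO kernels are dense, as one sees from Laguerre expansions. So (1.2) extends to all systems (2.1) with square-integrable kernels, including infinite-dimensional ones. For such a system and any $s>0$, nonlinear models attain the rate $O(r^{-s})$ if and only if cascades do. The same holds for exponential convergence.

## 5. An Example: The Cost of Preserving the Structure

We now show that the second stage of the cascade cannot be omitted, even for a scalar and nonnegative quadratic output.

**Proposition 5.1.** *For every $r\geq1$ and $\varepsilon\in(0,1)$, there is an LQO system $H$ with $m=p=1$, $C=0$ and a positive semidefinite output form such that:*

- *(a) every LQO system $\hat H$ of order at most $r$ satisfies $\|H-\hat H\|_{\mathcal H_2}\ge(1-\varepsilon)\|H\|_{\mathcal H_2}$;*
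- *(b) $e_2^{\rm cas}(H)\le\varepsilon\|H\|_{\mathcal H_2}$.*

*Proof.* Let $\mu=16r/\varepsilon$. The cascade

$$
\dot z=-\mu z+u,\qquad \dot w=-w+2zu,\qquad \hat y=w \tag{5.1}
$$

has zero linear kernel and the quadratic kernel

$$
K_\mu(\alpha,\beta)=e^{-\min(\alpha,\beta)-\mu|\alpha-\beta|}=e^{-\alpha/2}\,e^{-(\mu-1/2)|\alpha-\beta|}\,e^{-\beta/2}.
$$

As an integral operator, $K_\mu$ is positive semidefinite. Direct integration gives $\|K_\mu\|^2=1/(2\mu)$, and the Schur test gives $\|K_\mu\|_{\rm op}\le2/\mu$.

Let $P$ project onto the span of $\alpha^je^{-\alpha}$, $0\le j<n$. This subspace is backward invariant, so $K=PK_\mu P$ is the kernel of an LQO system $H$ of order $n$ with a positive semidefinite output form. For large $n$, we have $\|K-K_\mu\|\le\varepsilon\|K\|$ and $\|K\|^2\ge1/(4\mu)$. This proves (b).

The quadratic kernel $\hat K$ of an LQO system of order $r$ has rank at most $r$. By the Eckart–Young theorem,

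$$
\|K-\hat K\|^2\ge\|K\|^2-r\|K\|_{\rm op}^2\ge\Big(1-\frac{16r}{\mu}\Big)\|K\|^2=(1-\varepsilon)\|K\|^2,
$$

which implies (a). ∎

Part (a) applies to balanced truncation [4] and even to a globally $\mathcal H_2$-optimal LQO model. In contrast, (2.6) and Theorem 4.5 show that Algorithm 2 with $\lambda=\varepsilon^2\|H\|_{\mathcal H_2}^2$ reaches relative error $O(\varepsilon)$ on this example with $O(1)$ states.

The second equation in (5.1) is an energy balance, in which $2zu$ is the injected power. It tracks the total energy of many modes without resolving them. A reduced model with a linear state equation has to resolve the modes individually.

## 6. Conclusions

We have determined, up to absolute constants, what nonlinear model reduction can achieve for linear systems with quadratic outputs in the differential $\mathcal H_2$ sense. Stable quadratic cascades match all smooth nonlinear models, whereas LQO models can be arbitrarily worse. A finite search constructs such a cascade and certifies both an upper and a lower error bound.

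The constants in the lower bound have not been optimized, and the resulting order factor in Theorem 4.5 is about $2\cdot10^6$. The a posteriori bounds of Theorem 4.1 do not involve these constants. We have not studied a large-scale implementation of the algorithm. It remains open whether a constant order factor suffices for outputs of degree three or higher.

## References

[1] V. M. Adamjan, D. Z. Arov, and M. G. Krein, Infinite Hankel block matrices and related extension problems, *Amer. Math. Soc. Transl.* 111 (1978), 133–156.

[2] L. Baratchart, S. Chevillard, and T. Qian, Minimax principle and lower bounds in $H^2$-rational approximation, *J. Approx. Theory* 206 (2016), 17–47.

[3] P. Benner and P. Goyal, Balanced truncation model order reduction for quadratic-bilinear control systems, arXiv:1705.00160.

[4] P. Benner, P. Goyal, and I. Pontes Duff, Gramians, energy functionals and balanced truncation for linear dynamical systems with quadratic outputs, arXiv:1909.04597.

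[5] B. Besselink, N. van de Wouw, J. M. A. Scherpen, and H. Nijmeijer, Model reduction for nonlinear systems by incremental balanced truncation, *IEEE Trans. Automat. Control* 59 (2014), 2739–2753.

[6] N. A. Corbin and B. Kramer, Nonlinear balanced truncation model reduction through scalable Taylor series, arXiv:2604.23044.

[7] P. E. Crouch, Dynamical realizations of finite Volterra series, *SIAM J. Control Optim.* 19 (1981), 177–202.

[8] R. A. DeVore, R. Howard, and C. Micchelli, Optimal nonlinear approximation, *Manuscripta Math.* 63 (1989), 469–478.

[9] P. Dewilde and A.-J. van der Veen, *Time-Varying Systems and Computations*, Kluwer, 1998.

[10] H. Faßbender, S. Gugercin, and T. Peters, Bilinear systems with quadratic outputs: $\mathcal H_2$ analysis, optimality conditions for model reduction, and algorithmic solutions, arXiv:2607.19507.

[11] M. Fazel, H. Hindi, and S. P. Boyd, Log-det heuristic for matrix rank minimization with applications to Hankel and Euclidean distance matrices, *Proc. American Control Conference*, 2003.

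[12] H. Flanders, On spaces of linear transformations with bounded rank, *J. London Math. Soc.* 37 (1962), 10–16.

[13] K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, *Internat. J. Control* 39 (1984), 1115–1193.

[14] Y. Kawano and J. M. A. Scherpen, Empirical differential Gramians for nonlinear model reduction, *Automatica* 127 (2021); arXiv:1902.09836.

[15] F. Lust-Piquard, Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$, *C. R. Acad. Sci. Paris Sér. I* 303 (1986), 289–292.

[16] V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.

[17] R. Pulch and A. Narayan, Balanced truncation for model order reduction of linear dynamical systems with quadratic outputs, *SIAM J. Sci. Comput.* 41 (2019); arXiv:1709.06677.

[18] T. Qian and Y.-B. Wang, Adaptive Fourier series—a variation of greedy algorithm, *Adv. Comput. Math.* 34 (2011), 279–293.

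[19] M. Redmann, Tree-based solution representations for quadratic bilinear systems and their consequences in model order reduction, arXiv:2607.07841.

[20] S. Reiter, I. Pontes Duff, I. V. Gosea, and S. Gugercin, $\mathcal H_2$ optimal model reduction of linear systems with multiple quadratic outputs, arXiv:2405.05951.

[21] S. Reiter, I. V. Gosea, I. Pontes Duff, and S. Gugercin, $\mathcal H_2$-optimal model reduction of linear quadratic-output systems by multivariate rational interpolation, arXiv:2505.03057.

[22] W. J. Rugh, *Nonlinear System Theory: The Volterra/Wiener Approach*, Johns Hopkins University Press, 1981.

[23] J. M. A. Scherpen, Balancing for nonlinear systems, *Systems Control Lett.* 21 (1993), 143–153.

[24] R. Van Beeumen, K. Van Nimmen, G. Lombaert, and K. Meerbergen, Model reduction for dynamical systems with quadratic output, *Internat. J. Numer. Methods Engrg.* 91 (2012), 229–248.

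## Appendix A. Proof of Lemma 4.3

Choose a sequence $T\to\infty$ that attains the lower limit in Definition 2.2. Let $V_\tau$ be the span of the $r$ rows of the function

$$
s\mapsto X(s)^{-1}[f_1,\dots,f_m](s,\xi(s)),\qquad 0<s<\tau .
$$

This function is continuous and adapted, so $V_\tau$ is an $\mathcal F_\tau$-measurable subspace of $L_2(0,\tau;\mathbb C^m)$.

**The pair $k^{(1)}$.** Take $\hat G_T=\hat G|_{\Delta_T}$. Property 1 follows from (2.5). The kernels $G$ and $G^0$ differ only by the contribution of the noise before time zero, and

$$
\mathbb E\|G-G^0\|^2_{L_2(\Delta_T)}\le4\iint\beta\,|K(\alpha,\beta)|^2\,d\alpha\,d\beta<\infty
$$

uniformly in $T$. This gives property 2.

**The pair $k^{(2)}$.** Fix $T$ such that $\hat G$ is square integrable on $\Delta_T$. By Itô's representation theorem, there is a process $\varphi$, predictable in $s'$, with

$$
\hat G(t,s)=\mathbb E\hat G(t,s)+\int_0^t\varphi(t,s,s')\,dW(s').
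$$

The Itô isometry gives

$$
\mathbb E\iint_{\Delta_T}\int_0^t|2K(t-s,t-s')-\varphi(t,s,s')|^2\,ds'\,ds\,dt\le\mathbb E\|G^0-\hat G\|^2_{L_2(\Delta_T)}. \tag{A.1}
$$

For $0<s<s'<T$, define

$$
\hat G_T(s',s)=\big[a\mapsto\varphi(s'+a,s,s')\,\mathbf 1_{\{s'+a<T\}}\big]\in\mathcal Y\otimes\mathbb C^m .
$$

The kernel (4.1) for $k^{(2)}$ is $G(s',s)=2g(\cdot,s'-s)$, and $g(a,s'-s)=K(t-s,t-s')$ for $t=s'+a$. The part of the squared error with $s'+a<T$ is therefore bounded by (A.1). The remaining part is at most $4\iint a\,|g(a,b)|^2\,da\,db<\infty$. This proves property 2.

To verify property 1, let $\tau<t$, and let $Q_\tau$ denote restriction to $s\in(0,\tau)$ followed by projection onto $V_\tau^\perp$. We have $Q_\tau\hat G(t,\cdot)=0$. Since $Q_\tau$ is $\mathcal F_\tau$-measurable, it also annihilates $\mathbb E[\hat G(t,\cdot)\mid\mathcal F_\tau]$, and it can be moved inside stochastic integrals over $(\tau,t)$. Subtracting the two identities yields

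$$
\int_\tau^tQ_\tau\varphi(t,\cdot,s')\,dW(s')=0 .
$$

By the Itô isometry, $Q_\tau\varphi(t,\cdot,s')=0$ for almost all $\tau<s'<t$, almost surely. This is property 1. ∎

## Appendix B. Proof of Theorem 4.4

Let $\mathcal Y'$ and $\mathbb C^{m'}$ be the spaces that replace $\mathcal Y$ and the first factor $\mathbb C^m$ after filtering.

### Step 1: Weighted past-to-future operators

For a kernel $\mathsf E(t,s)$ on $\mathbb R^2$, let $\tilde{\mathsf E}$ be obtained by applying $\mathcal L_{\rm out}$ in the variable $t$ and $\mathcal L_{\rm in}$ in the variable $-s$. This map is an isometry on $L_2(\mathbb R^2)$. The values of $\tilde{\mathsf E}$ on a quadrant $\{t>\tau>s\}$ depend only on the values of $\mathsf E$ on that quadrant.

Let $\Gamma_\tau[\mathsf E]:L_2(\mathbb R_+;\mathbb C^{m'})\to L_2(\mathbb R_+;\mathcal Y')$ be the integral operator with kernel

$$
(ts)^{-1/4}\,\tilde{\mathsf E}(\tau+t,\tau-s),\qquad t,s>0 .
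$$

Since $\int_s^t((t-\tau)(\tau-s))^{-1/2}d\tau=\pi$ whenever $s<t$, we have

$$
\int_{\mathbb R}\|\Gamma_\tau[\mathsf E]\|^2\,d\tau\le\pi\|\mathsf E\|^2. \tag{B.1}
$$

In Steps 2–5, we prove that every $\mathcal F_0$-measurable orthogonal projection $\Pi$ of rank at most $r$ satisfies

$$
\rho\le260\sqrt{r\lambda}+2\sqrt3\,\big(\mathbb E\|\Gamma_0[G](I-\Pi)\|^2\big)^{1/2}. \tag{B.2}
$$

By stationarity, the same inequality then holds at every time $\tau$.

We first deduce the theorem from (B.2). Extend $\hat G_T$ by zero, and put $\mathsf E_T=G\,\mathbf 1_{\{t>0,\ s<T\}}-\hat G_T$. Outside $\Delta_T$, this kernel is supported in the two quadrants $\{t>0>s\}$ and $\{t>T>s\}$. By exponential decay, their contribution to $\mathbb E\|\mathsf E_T\|^2$ is bounded independently of $T$. Hence $\mathbb E\|\mathsf E_T\|^2\le T(\delta^2+o(1))$. By (B.1), there is a $\tau\in(0,T)$ with

$$
\mathbb E\|\Gamma_\tau[\mathsf E_T]\|^2\le\pi\delta^2+o(1).
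$$

For this $\tau$, we have $\Gamma_\tau[\mathsf E_T]=\Gamma_\tau[G]-\Gamma_\tau[\hat G_T]$.

Now apply property 1 of Definition 4.2. The output filter only forms linear combinations of rows with $t>\tau$. The input filter and the factor $s^{-1/4}$ apply one deterministic linear map to all rows. So the rows of $\Gamma_\tau[\hat G_T]$ lie in the square-integrable part of the image of $V_\tau$ under this map. There is therefore an $\mathcal F_\tau$-measurable projection $\Pi$ of rank at most $r$ with $\Gamma_\tau[\hat G_T](I-\Pi)=0$. Consequently,

$$
\mathbb E\|\Gamma_\tau[G](I-\Pi)\|^2\le\pi\delta^2+o(1).
$$

Letting $T\to\infty$ in (B.2) proves the theorem, because $2\sqrt{3\pi}<7$.

### Step 2: Splitting the noise

By the stochastic Fubini theorem, for $t>s$,

$$
\tilde G(t,s)=\tilde k_0(t-s)+\int_{\mathbb R}\tilde k_1(t-s,t-s')\,dW(s').
$$

Here $\tilde k_1$ is obtained by extending $k_1$ by zero and applying the whole-line filters, with the output filter acting in the direction $(1,1)$. On $\mathbb R_+^2$, it agrees with the kernel in (3.3).

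Let $\Gamma$ be the operator with kernel $(ts)^{-1/4}\,\mathbb E[\tilde G(t,-s)\mid\mathcal F_t]$. Since $\Pi$ is $\mathcal F_0$-measurable, Jensen's inequality applied to each row gives

$$
\omega^2:=\mathbb E\|\Gamma(I-\Pi)\|^2\le\mathbb E\|\Gamma_0[G](I-\Pi)\|^2. \tag{B.3}
$$

We split $\Gamma=\Gamma^-+\Gamma^+$. The part $\Gamma^-$ contains the stochastic integral over $s'<0$. The part $\Gamma^+$ contains $\tilde k_0$ and the stochastic integral over $0<s'<t$. Thus $\Gamma^-$ is centered Gaussian, and $\Gamma^+$ is independent of $\mathcal F_0$.

Put

$$
\kappa(\alpha)=|\tilde k_0(\alpha)|^2+\int_0^\infty|\tilde k_1(\alpha,\beta)|^2\,d\beta .
$$

Then $\int_0^\infty\kappa=\rho^2$ and $\mathbb E|\Gamma(t,s)|^2=(ts)^{-1/2}\kappa(t+s)$. Hence

$$
\mathbb E\|\Gamma\|^2=\pi\rho^2. \tag{B.4}
$$

### Step 3: A block-diagonal test operator

For $\vartheta\in[0,1]$, partition $(0,\infty)$ into the intervals $[2^{j+\vartheta},2^{j+1+\vartheta})$, $j\in\mathbb Z$. Let $Y=Y^-+Y^+$ be obtained from $\Gamma=\Gamma^-+\Gamma^+$ by keeping only the entries for which $t$ and $s$ lie in the same interval.

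For uniformly distributed $\vartheta$, an entry is kept with probability $(1-|\log_2(t/s)|)_+$. Substituting $v=\log_2(t/s)$ at fixed $t+s$, the average of $\mathbb E\|Y\|^2$ over $\vartheta$ equals

$$
\rho^2\,\frac{\log2}{2}\int_{-1}^1\frac{1-|v|}{\cosh(v\log2/2)}\,dv\ \ge\ \frac{\rho^2}{3}.
$$

The inequality follows from $1/\cosh x\ge1-x^2/2$. We fix $\vartheta$ such that

$$
\upsilon^2:=\mathbb E\|Y\|^2\ge\rho^2/3. \tag{B.5}
$$

### Step 4: Small gains give small covariances

We claim that

$$
\mathbb E\,Y^*Y\preceq44\lambda I,\qquad \mathbb E\,Y^-(Y^-)^*\preceq44\lambda I. \tag{B.6}
$$

We use the following observation. Let $\chi$ be an operator-valued function on $\mathbb R_+$ whose Laplace transform satisfies $\|\hat\chi(\zeta)\|_{\rm op}^2\le2\lambda/\operatorname{Re}\zeta$. Then the operator with kernel $\chi(t+s)$ on $(0,2\ell)^2$ has squared operator norm at most $44\lambda\ell$. Indeed, with $\sigma=1/(8\ell)$, write

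$$
\chi(t+s)=e^{\sigma t}\,\big[e^{-\sigma(t+s)}\chi(t+s)\big]\,e^{\sigma s}.
$$

By Plancherel's theorem, the middle factor has squared operator norm at most $2\lambda/\sigma=16\lambda\ell$. The outer factors multiply this by at most $e^{8\sigma\ell}=e$, and $16e<44$.

Both operators in (B.6) are block diagonal. It therefore suffices to test them with a function $f$ supported in one interval $J=[\ell,2\ell)$ of the partition.

For the first inequality, define $\chi(\alpha)$ on $\mathbb C^{m'}$ by $\chi(\alpha)v=(\tilde k_0(\alpha)v,\ \tilde k_1(\alpha,\cdot)|_{\mathbb R_+}v)$. The condition $\gamma_{\rm in}\le4\lambda$ is exactly the required bound on $\hat\chi$. The Itô isometry gives

$$
\mathbb E\|Yf\|^2=\int_Jt^{-1/2}\Big\|\int_J\chi(t+s)s^{-1/4}f(s)\,ds\Big\|^2dt\le44\lambda\|f\|^2 .
$$

For the second inequality, let $k^\circ(a,b)$ denote $\tilde k_1$ in the coordinates $a=\min(\alpha,\beta)$ and $b=\alpha-\beta$. Again by the Itô isometry,

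$$
\mathbb E\|(Y^-)^*f\|^2=\int_J\int_0^\infty s^{-1/2}\Big|\int_Jt^{-1/4}f(t)^*\,\tilde k_1(t+s,t+s')\,dt\Big|^2ds'\,ds .
$$

Substitute $a=\min(s,s')$ and $b=s-s'$. The Jacobian is one, we have $a<2\ell$, and $\tilde k_1(t+s,t+s')=k^\circ(t+a,b)$. The expression is thus at most

$$
\ell^{-1/2}\int_0^{2\ell}\int_{\mathbb R}\Big|\int_Jt^{-1/4}f(t)^*\,k^\circ(t+a,b)\,dt\Big|^2db\,da .
$$

Apply the observation to $\chi(a)v=v^Tk^\circ(a,\cdot)$. The required bound on $\hat\chi$ is now the condition $\gamma_{\rm out}\le4\lambda$. We obtain $44\lambda\|f\|^2$, which proves (B.6). For $k^{(2)}$, the second inequality is trivial because $Y^-=0$.

### Step 5: Input-dependent projections

Since $Y^-$ is centered and independent of $Y^+$, we have $\mathbb E\,Y^*Y=\mathbb E(Y^-)^*Y^-+\mathbb E(Y^+)^*Y^+$. Each of the two terms is therefore bounded by $44\lambda I$. As $Y^+$ is independent of $\Pi$,

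$$
\mathbb E\|Y^+\Pi\|^2\le44\,r\lambda. \tag{B.7}
$$

The operator $Y^-$ is not independent of $\Pi$. Expand it as $Y^-=\sum_i\epsilon_iU_i$, with deterministic operators $U_i$ and independent real standard Gaussian variables $\epsilon_i$. Wick's formula gives

$$
\mathbb E\operatorname{tr}\big((Y^-)^*Y^-\big)^2=\operatorname{tr}\Big(\sum_iU_i^*U_i\Big)^2+\operatorname{tr}\Big(\sum_iU_iU_i^*\Big)^2+\sum_{i,j}\operatorname{tr}(U_i^*U_jU_i^*U_j).
$$

The last sum is at most $\sum_{i,j}\|U_i^*U_j\|^2=\operatorname{tr}(\sum_iU_iU_i^*)^2$ in absolute value. By (B.6), each of the three terms is at most $44\lambda\,\mathbb E\|Y^-\|^2\le44\lambda\upsilon^2$.

For every projection $\Pi$ of rank at most $r$, the Cauchy–Schwarz inequality gives $\|Y^-\Pi\|^2\le\sqrt r\,\big(\operatorname{tr}((Y^-)^*Y^-)^2\big)^{1/2}$. Taking expectations, we obtain

$$
\mathbb E\|Y^-\Pi\|^2\le\sqrt{132\,r\lambda}\;\upsilon. \tag{B.8}
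$$

Finally, the kernel of $Y$ is a restriction of the kernel of $\Gamma$, so

$$
\upsilon^2=\mathbb E\langle Y,\Gamma\rangle=\mathbb E\langle Y\Pi,\Gamma\rangle+\mathbb E\langle Y,\Gamma(I-\Pi)\rangle .
$$

By (B.4) and (B.5), $\mathbb E\|\Gamma\|^2\le3\pi\upsilon^2$. Put $x=\sqrt{r\lambda}$. We may assume $\upsilon>0$, since otherwise $\rho=0$. Using (B.7) and (B.8) and dividing by $\upsilon$, we find

$$
\upsilon\le\sqrt{3\pi}\,\big(\sqrt{44}\,x+132^{1/4}\sqrt{x\upsilon}\big)+\omega\le\tfrac12\upsilon+75x+\omega .
$$

Hence $\upsilon\le150x+2\omega$, and $\rho\le\sqrt3\,\upsilon\le260x+2\sqrt3\,\omega$. Together with (B.3), this proves (B.2) and completes the proof. ∎
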